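\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE $D$ and $D_s$ decay constants from QCD positivity at four loops}

\vspace{1cm}
\textbf{Abstract}
\end{center}

\begin{quote}
We extend the sum rule determination of the charmed pseudoscalar decay constants from three to four loops in the perturbative term. The $O(\alpha_s^3)$ contribution is obtained, with an estimated accuracy of 10\%, from four known low-energy moments and the high-energy logarithms. The continuum is suppressed by an optimal non-negative weight. Without any continuum model we find $f_D\le 220\pm10$ MeV and $f_{D_s}\le 259\pm14$ MeV. An estimate of the small remainder gives $f_D=211\pm12$ MeV and $f_{D_s}=252\pm16$ MeV. The new term adds 7 and 8 MeV, and moves the three-loop values onto those of lattice QCD. The advance over earlier sum rules lies in the perturbative order and in the strength of the inequality. Lattice results remain far more precise.
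\end{quote}

PACS: 12.38.Bx, 11.55.Hx, 14.40.Lb.

\section{Introduction}

The leptonic width of a charmed meson $D_q$, with $q=u,d,s$ and mass $M_{D_q}$, is governed by the constant $f_{D_q}$ in
\[
\langle0|j_5(0)|D_q\rangle=f_{D_q}M_{D_q}^2,\qquad j_5=(m_c+m_q)\,\bar q\,i\gamma_5\,c .
\]

The best values come from lattice QCD, $f_D=212.0(7)$ MeV and $f_{D_s}=249.9(5)$ MeV \cite{FLAG}. BESIII measures $f_{D_s}=248.4\pm2.5\pm2.2$ MeV \cite{BES}. Sum rules provide a check in continuum QCD. Bordes, Pe\~narrocha and Schilcher \cite{BPS} used finite energy sum rules with Legendre weights, and obtained $f_D=177\pm21$ MeV and $f_{D_s}=205\pm22$ MeV. Later Laplace sum rules gave, in MeV,
\[
\begin{array}{lll}
f_D=206.2\pm7.3\pm5.1, & f_{D_s}=245.3\pm15.7\pm4.5 & \cite{LMS},\\
f_D=204\pm6, & f_{D_s}=246\pm6 & \cite{Nar},\\
f_D=201^{+12}_{-13}, & f_{D_s}=238^{+13}_{-23} & \cite{GKPR}.
\end{array}
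\]
Dropping the positive continuum gives upper bounds on the two constants: 230 and 270 MeV in \cite{Kho}, and $218.4(1.4)$ and $253.7(1.5)$ MeV in \cite{Nar}. All these works rest on the three-loop correlator \cite{CS}. Where an $O(\alpha_s^3)$ term appears, it is guessed from the growth of the series. We know of no determination that uses calculated four-loop information.

In this paper we include that order. Maier and Marquard \cite{MM4} computed four low-energy moments at four loops, and remarked that a reconstruction at arbitrary momenta requires further input. We find that for a smooth sum rule weight the moments suffice, once the logarithms of the first two high-energy terms are added. We also keep the idea of \cite{BPS} of suppressing the continuum with a polynomial, but choose a perfect square. The neglected term then has a known sign.

Section 2 derives the sum rule and its four-loop term. Section 3 gives the inputs and results, and Section 4 our conclusions. The Appendix contains the integrals and the error analysis of the reconstruction. All numbers were evaluated by hand from the formulas given here.

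\section{The method}

Let $\rho(s)=\mathrm{Im}\,\Pi(s)/\pi$ be the spectral function of
\[
\Pi(q^2)=i\int d^4z\,e^{iqz}\langle0|T\,j_5(z)j_5^\dagger(0)|0\rangle .
\]
We use the $\overline{\rm MS}$ mass $m=m_c(m_c)$ and the coupling $a=\alpha_s^{(4)}(m)/\pi$, and set
\[
u=\frac{s}{m^2},\qquad y=\frac1u,\qquad L=\ln u,\qquad \xi=\frac{m_q}{m},\qquad u_D=\frac{M_{D_q}^2}{m^2}.
\]
For a weight $w(u)$ define
\begin{equation}
\langle w\rangle=\frac1{\cal N}\int ds\,\rho(s)\,w(u),\qquad
{\cal N}=\frac{3}{8\pi^2}(1+\xi)^2m^6 .
\end{equation}
Our sum rule involves three Laplace moments centred on the meson pole,
\begin{equation}
N_j=\langle x^je^{-tu}\rangle,\qquad x=u-u_D,\qquad j=0,1,2 .
\end{equation}

The meson contributes $Z=f_{D_q}^2M_{D_q}^4e^{-tu_D}/{\cal N}$ to $N_0$, and nothing to $N_1$ or $N_2$. The other states form a positive measure $d\nu$ on $x>0$, in which we include the factor $e^{-tu}$. Let $\nu_0$ be its total mass, $\bar x$ its mean and $v$ its variance. Then
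\[
N_0=Z+\nu_0,\qquad N_1=\nu_0\bar x,\qquad N_2=\nu_0(\bar x^2+v).
\]
Eliminating $\nu_0$ gives the exact relation
\begin{equation}
Z=N_0-(1+\kappa)\frac{N_1^2}{N_2},\qquad \kappa=\frac{v}{\bar x^2}\ge0 ,
\label{exact}
\end{equation}
and therefore
\begin{equation}
Z\le B\equiv N_0-\frac{N_1^2}{N_2}
=\min_d\Big\langle\Big(1-\frac xd\Big)^2e^{-tu}\Big\rangle .
\label{bound}
\end{equation}
The minimum lies at $d=N_2/N_1$.

This is the simplest Chebyshev--Markov inequality of the moment problem \cite{Akh}. Inequalities of this type have been used in other QCD sum rules \cite{ineq}. It is strictly stronger than the bound $Z\le N_0$ of \cite{Kho,Nar}. No better bound follows from $N_0,N_1,N_2$, since a single excited state at $x=d$ saturates it. For each $d$ the function $(1-x/d)^2e^{-tx}$ decreases with $t$ when $x>0$. Hence the exact bound on $f_{D_q}$ cannot increase with $t$, which will help us to see where the QCD expansion fails.

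On the QCD side we write
\begin{equation}
\langle w\rangle=\int_1^\infty du\,u\,w(u)\Big[\sum_{k=0}^3a^k\sigma_k(y)+\delta\sigma(y)\Big]+\langle w\rangle_{\rm np}.
\end{equation}
The one- and two-loop terms and the strange mass correction are known \cite{JL}. With $\Phi=4\,\mathrm{Li}_2(y)+2\ln y\ln(1-y)$ they are $\sigma_0=(1-y)^2$ and
\begin{align}
\sigma_1={}&\tfrac23(1-y)\Big\{(1-y)\big[\Phi-(5-2y)\ln(1-y)\big]\nonumber\\
&\qquad+(1-2y)(3-y)\ln y+\tfrac12(17-33y)\Big\},\label{s1}\\
\delta\sigma={}&2\xi y(1-y)-2\xi^2y+\tfrac43a\,\xi y\Big\{(1-y)\big[\Phi-2(4-y)\ln(1-y)\big]\nonumber\\
&\qquad+2(3-5y+y^2)\ln y+14-18y\Big\}.\label{ds}
\end{align}
The condensate terms of \cite{JL}, written for a general weight, are
\begin{align}
\langle w\rangle_{\rm np}={}&c_3\Big\{w+2a\Big[\tfrac73w+\tfrac43w'-\int_1^\infty\frac{du}{u}\,w(u)\Big]-\frac\xi2(w-w')\Big\}\nonumber\\
&+c_4w-c_3\,\epsilon\,(2w'+w'').\label{np}
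\end{align}
Outside the integral, $w$ and its derivatives are taken at $u=1$. The constants are
\[
c_3=-\frac{8\pi^2\langle\bar qq\rangle(m)}{3m^3},\qquad
c_4=\frac{2\pi^2}{9m^4}\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle,\qquad
\epsilon=\frac{m_0^2}{4m^2},
\]
where $m_0^2$ is the ratio of the mixed condensate to $\langle\bar qq\rangle$. The four-quark condensate changes $f_D$ by about 0.1 MeV and is omitted.

We now construct $\sigma_2$ and $\sigma_3$. The first ingredient is the set of low-energy coefficients
\begin{equation}
\bar C_n^{(k)}=2\int_0^1dy\,y^{n-1}\sigma_k(y),\qquad n=1,\dots,4,
\label{mom}
\end{equation}
listed in Table 1. They serve only as data on the perturbative coefficients. We make no use of the condensate expansion at $q^2=0$, which converges poorly for charm.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|c}
$n$&$\bar C_n^{(0)}$&$\bar C_n^{(1)}$&$\bar C_n^{(2)}$&$\bar C_n^{(3)}$&$C_n^{(3)}$ (pole mass)\\\hline
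1&2/3&1.573275&2.59498&5.63327&14.3737\\
2&1/6&0.448874&2.05487&5.62566&69.5513\\
3&1/15&0.105476&0.74179&2.70176&57.4052\\
4&1/30&$-0.002200$&0.22528&0.89377&42.6104
\end{tabular}
\caption{Moments for one heavy and three massless flavours. The four-loop entries are Eqs.~(12)--(15) and (20)--(23) of \cite{MM4}.}
\end{table}

The entry $\bar C_1^{(2)}$ is Eq.~(12) of \cite{HS} at zero light mass. The other three-loop moments were first computed in \cite{CS}. We recovered their values from the two mass schemes of \cite{MM4}, through
\[
\sum_k\bar C_n^{(k)}a^k=\Big(\frac{m^2}{M_c^2}\Big)^{n-1}\sum_kC_n^{(k)}\Big(a-\frac{50}9a^3\Big)^k+O(a^4).
\]
Here $M_c$ is the pole mass, with $\ln(M_c^2/m^2)=\frac83a+18.861a^2+207.07a^3$ \cite{MR}. For $n\ge2$ the $a^3$ term is a linear equation for the three-loop moment. The same procedure gives $-0.3162$ for the second vector moment, as tabulated in \cite{MM3}.

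The second ingredient is the behaviour at high energy,
\[
\sum_ka^k\sigma_k=X(a,L)-2y\,Y(a,L)+O(y^2),
\]
up to logarithms in the remainder. The functions $X$ and $Y$ multiply $m^2$ and $m^4$ respectively, so renormalization group invariance requires
\begin{equation}
\partial_LX=-(2\gamma+\beta\,\partial_a)X,\qquad
\partial_LY=-(4\gamma+\beta\,\partial_a)Y .
\label{RG}
\end{equation}
For four flavours, $\gamma=a+3.65278a^2+9.94704a^3$ and $\beta=\frac{25}{12}a^2+\frac{77}{24}a^3$. The initial values are
\begin{align*}
X(a,0)&=1+\tfrac{17}3a+30.5053a^2+65.198a^3,\\
Y(a,0)&=1+\tfrac{16}3a+q_2a^2+q_3a^3 .
\end{align*}
The first is the massless result \cite{Che}, and the $O(a)$ term of the second follows from (\ref{s1}). The constants $q_2$ and $q_3$ are absorbed in the free terms below, except that $q_2$ also enters the coefficient of $yL$ at four loops. It equals $-1.6$ for three flavours \cite{CK}, and we take $q_2=0\pm10$ in that coefficient.

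At each order we keep $X$ and the logarithmic terms of $-2yY$, add $\sum_{l=1}^4b_ly^l$, and solve the four linear equations (\ref{mom}) for the $b_l$. The result is
\begin{align}
\tilde\sigma_2={}&30.5053-30.4444L+4.0833L^2+y\,(94.1111L-24.3333L^2)\nonumber\\
&+17.957y-245.143y^2+154.834y^3+48.264y^4,\label{s2}\\[1ex]
\tilde\sigma_3={}&65.198-267.589L+104.384L^2-8.3935L^3\nonumber\\
&+y\,(269.65L-455.565L^2+66.241L^3)\nonumber\\
&+1073.39y-470.57y^2-3886.28y^3+3300.86y^4.\label{s3}
\end{align}
Combining moments with asymptotic information is an established technique \cite{CS,Pade}. Our version is linear, and is intended for integrals with smooth weights rather than for pointwise use.

There are two direct tests. Applied at two loops, the construction gives 10.658 for the integral that determines the bound on $f_D$, while the exact function (\ref{s1}) gives 10.683. At three loops it gives $\tilde\sigma_2(1)=6.4$, although no threshold condition was imposed. The exact value, fixed by the change of mass scheme, is $64/9=7.1$. The Appendix examines the omitted terms one by one and leads us to errors of 5\% and 10\% on the three- and four-loop integrals.

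\section{Results}

We take $M_D=1.8672$ GeV and $M_{D_s}=1.96835$ GeV. The QCD inputs \cite{FLAG,PDG} are
\begin{gather*}
m=1.273\pm0.010\ {\rm GeV},\qquad a=0.123\pm0.004,\qquad m_s/m_c=0.085,\\
\langle\bar qq\rangle(2\,{\rm GeV})=-(272\pm10\ {\rm MeV})^3,\qquad
\langle\bar ss\rangle/\langle\bar qq\rangle=0.9\pm0.2,\\
\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle=0.012\pm0.012\ {\rm GeV}^4,\qquad m_0^2=0.8\pm0.2\ {\rm GeV}^2 .
\end{gather*}
The coupling corresponds to $\alpha_s(M_Z)=0.1180(9)$, and we set $\xi=0$ for the $D$. We have doubled the published errors of $m$ and of the quark condensate \cite{FLAG21}. The condensate ratio covers both the customary value 0.8 \cite{JL} and the lattice value $1.08(16)$ \cite{McN}. The last two inputs are the conventional ones. Running to $\mu=m$ multiplies $\langle\bar qq\rangle$ by 0.859, so that $c_3=0.22054$, $c_4=0.01002$ and $\epsilon=0.1234$.

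Table 2 lists the integrals $A_j^{(k)}=\int_1^\infty du\,u^{j+1}e^{-tu}\sigma_k$. Extra digits are kept so that the arithmetic can be followed.

\begin{table}[ht]
\centering
\begin{tabular}{cc|rrrr}
$t$&$j$&$k=0$&$k=1$&$k=2$&$k=3$\\\hline
&0&1.06417&3.9825&12.652&$-14.38$\\
0.6&1&5.08159&17.455&29.897&$-279.4$\\
&2&30.4895&91.618&$-6.27$&$-2576$\\\hline
&0&0.45101&1.7674&7.383&10.19\\
0.8&1&1.75519&6.6990&21.079&$-32.94$\\
&2&8.33716&29.459&55.68&$-469.9$\\\hline
&0&0.21938&0.8619&4.153&11.11\\
1.0&1&0.73576&2.9451&11.925&10.97\\
&2&2.94304&11.361&35.15&$-71.0$
\end{tabular}
\caption{The integrals $A_j^{(k)}$. The last two columns use (\ref{s2}) and (\ref{s3}).}
\end{table}

We work at $t=0.8$, a Borel parameter $m^2/t=2.0$ GeV$^2$. Between $t=0.8$ and $t=1$ the bound on $f_D$ hardly falls, and that on $f_{D_s}$ rises by 2.6 MeV. An exact bound cannot rise, so nothing reliable is gained at larger $t$.

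At $t=0.8$ the remaining contributions to $\langle u^je^{-tu}\rangle$, for $j=0,1,2$, are
\[
\begin{array}{ll}
\text{condensates, }D: & (0.12936,\ 0.14336,\ 0.10842),\\
\text{condensates, }D_s: & (0.11005,\ 0.12644,\ 0.09879),\\
\delta\sigma,\ D_s: & (0.07950,\ 0.21543,\ 0.70799).
\end{array}
\]
Adding the perturbative series and centring the moments, we get
\[
\begin{array}{l|cccccc}
&u_D&N_0&N_1&N_2&d&B\\\hline
D&2.15152&0.9284&0.9826&3.5112&3.573&0.6534\\
D_s&2.39082&0.9886&0.8150&3.1873&3.911&0.7802
\end{array}
\]
The conversion factors are $f_D^2=0.07437\,Z$ GeV$^2$ and $f_{D_s}^2=0.08586\,Z$ GeV$^2$. Inequality (\ref{bound}) thus gives 220.4 and 258.8 MeV. Table 3 shows the separate contributions.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cc}
&\multicolumn{2}{c|}{$D$}&\multicolumn{2}{c}{$D_s$}\\
&$B$&$N_0$&$B$&$N_0$\\\hline
one loop&0.2367&0.4510&0.2698&0.4510\\
two loops&0.1029&0.2174&0.1224&0.2174\\
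three loops&0.0667&0.1117&0.0823&0.1117\\
four loops&0.0352&0.0190&0.0426&0.0190\\
$\delta\sigma$&--&--&0.0752&0.0795\\
quark condensate&0.1819&0.1131&0.1587&0.0950\\
gluon condensate&0.0079&0.0045&0.0083&0.0045\\
mixed condensate&0.0222&0.0117&0.0210&0.0106
\end{tabular}
\caption{Contributions to $B$, at the optimal $d$, and to $N_0$.}
\end{table}

To pass from a bound to a value we need the relative variance $\kappa$ in (\ref{exact}). This is the only step that involves a model. Suppose that the continuum behaves as $(u-u_0)^p\,\theta(u-u_0)$, with free normalization. Then $v=(p+1)/t^2$, the mean is the larger root of $\bar x^2-d\,\bar x+v=0$, and $u_0=u_D+\bar x-(p+1)/t$.

For $p=0$ we find $\kappa=0.17$ for the $D$ and $0.13$ for the $D_s$. For $p=\frac12$ the values are $0.32$ and $0.23$. For $p=1$ the $D$ continuum would begin below the meson pole. We adopt $\kappa=0.2\pm0.1$, which lowers the two bounds by only 4\% and 3\%.

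The dependence on $t$ for the $D$ is as follows, in MeV:
\[
\begin{array}{l|ccc}
t&0.6&0.8&1.0\\\hline
\text{bound }Z\le N_0&301&263&242\\
\text{bound }Z\le B&232&220&219\\
\text{value with }p=0&214&213&217
\end{array}
\]
The last row is stable while the amount subtracted from the bound changes by a factor of about eight.

With $t=0.8$, $\kappa=0.2$, and the condensate and strange mass terms held fixed, the successive orders give
\begin{equation}
\begin{array}{lll}
\text{two loops:}&f_D=192\ {\rm MeV},&f_{D_s}=229\ {\rm MeV},\\
\text{three loops:}&f_D=204\ {\rm MeV},&f_{D_s}=244\ {\rm MeV},\\
\text{four loops:}&f_D=211\ {\rm MeV},&f_{D_s}=252\ {\rm MeV}.
\end{array}
\label{orders}
\end{equation}
The three-loop line agrees with \cite{LMS,Nar,GKPR}, although the treatment of the continuum is different.

We have also re-expanded the perturbative series for the $D$ at $\mu=1.94$ GeV, keeping the weight fixed as a function of $s$. At this scale $m_c^2(\mu)=0.75\,m^2$ and $\alpha_s(\mu)/\pi=0.0972$. The four perturbative entries of $B$ become $0.2772$, $0.0813$, $0.0474$ and $0.0256$, and the bound falls by 1.7 MeV. At three loops the same change of scale has almost no effect, so it would not have revealed the four-loop shift. We therefore follow \cite{BPS} and take the whole last term as the perturbative error.

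Three other truncations matter:
\begin{itemize}
\item For the missing $O(\alpha_s^2)$ correction to the quark condensate term we allow $10a^2=15\%$ of that term. The change of scale just described moves it by 8\%.
\item We count the whole mixed condensate term as an error. This is meant to cover $m_0^2$, the radiative correction to this term, and higher dimensions.
\item The term linear in $m_s$ is included through $O(\alpha_s)$. In the first moment its series is $1+7.9a+76a^2$ \cite{HS}. We assign an error of $76a^2$ times its leading term, which is $0.0398$ in $B$ and $0.0427$ in $N_0$.
\end{itemize}
Errors are propagated with $\delta Z=(1+\kappa)\delta B-\kappa\,\delta N_0$ and collected in Table 4.

\begin{table}[ht]
\centering
\begin{tabular}{ll|cc|cc}
&&\multicolumn{2}{c|}{$D$}&\multicolumn{2}{c}{$D_s$}\\
&&bound&value&bound&value\\\hline
inp.&$m$&1&1&1&1\\
&$\alpha_s$&1.9&1.8&2.5&2.5\\
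&$\langle\bar qq\rangle$&3.8&4.3&3.3&3.7\\
&$\langle\bar ss\rangle/\langle\bar qq\rangle$&--&--&6.6&7.4\\
&gluon condensate&1.3&1.5&1.4&1.5\\\hline
asymp.&beyond four loops&5.9&6.8&7.1&8.1\\
&reconstruction&1&1&1&1\\
&$\alpha_s^2\langle\bar qq\rangle$&4.6&5.2&3.9&4.4\\
&dimension $\ge5$&3.8&4.3&3.5&3.9\\
&$\alpha_s^2m_s$&--&--&7.6&7.7\\\hline
meth.&$\kappa$&--&4.8&--&3.6\\\hline
total&&10&12&14&16
\end{tabular}
\caption{Uncertainties in MeV. The totals are sums in quadrature.}
\end{table}

Our results are
\begin{align}
f_D&=211\pm5\,({\rm inp.})\pm10\,({\rm asymp.})\pm5\,({\rm meth.})\ {\rm MeV},\\
f_{D_s}&=252\pm9\,({\rm inp.})\pm13\,({\rm asymp.})\pm4\,({\rm meth.})\ {\rm MeV}.
\end{align}
The common errors largely cancel in the ratio. Varying $\kappa$ independently in the two channels, we find $f_{D_s}/f_D=1.19\pm0.06$.

\section{Conclusions}

We have carried the perturbative part of the charmed pseudoscalar sum rules to four loops and combined it with an optimal positivity inequality. The results are
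\begin{equation}
\begin{array}{ll}
f_D=211\pm12\ {\rm MeV},\qquad&f_D\le220\pm10\ {\rm MeV},\\
f_{D_s}=252\pm16\ {\rm MeV},&f_{D_s}\le259\pm14\ {\rm MeV}.
\end{array}
\end{equation}
The inequality (\ref{bound}) is exact. The errors on the bounds reflect the inputs and the truncated operator product expansion, and they are estimates, as in any QCD sum rule.

The four-loop term is positive. It is as large as the gap between the three-loop sum rules and lattice QCD, and in (\ref{orders}) it closes that gap, though an agreement closer than our errors is fortuitous. The perturbative error on $f_D$, measured by the last term, falls from 12 to 7 MeV. For identical inputs, inequality (\ref{bound}) lowers the bound on $f_D$ by more than 20 MeV relative to the one used previously. Relative to \cite{BPS}, the central values rise by 34 and 47 MeV and the total errors are smaller.

We do not approach the precision of lattice QCD. Nor are our errors or bounds numerically below those quoted in \cite{Nar}. The error of 1.4 MeV attached there to the bound on $f_D$ is, however, smaller than the four-loop shift found here. A substantially more precise sum rule will need the radiative corrections to the condensate and strange mass terms as well as a further perturbative order.

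\section*{Appendix}

All the integrals reduce to $S_{p,i}=\int_1^\infty du\,u^pL^ie^{-tu}$. Integration by parts gives
\[
t\,S_{p,i}=p\,S_{p-1,i}+i\,S_{p-1,i-1}+\delta_{i0}\,e^{-t},
\]
and the starting values follow from
\[
\sum_{i\ge0}\frac{\eta^i}{i!}S_{-1,i}=\Gamma(\eta)\,t^{-\eta}-\sum_{k\ge0}\frac{(-t)^k}{k!\,(k+\eta)} .
\]
At $t=0.8$ they are $0.310597$, $0.156636$, $0.127235$ and $0.131385$ for $i=0,\dots,3$. The functions (\ref{s1}) and (\ref{ds}) are integrated through their expansions in $y$ and $L$, which converge up to $y=1$. The moments needed for (\ref{s2}) and (\ref{s3}) are
\[
\int_0^1dy\,y^{n-1+l}L^i=\frac{i!}{(n+l)^{i+1}} .
\]

To assess the reconstruction, take the optimal weight for the $D$ without its normalization, $w=(5.7249-u)^2e^{-0.8u}$, and let $I[\phi]=\int_1^\infty du\,u\,w\,\phi(y)$. Its values on $\sigma_0$, $\sigma_1$, $\tilde\sigma_2$ and $\tilde\sigma_3$ are $3.022$, $10.683$, $56.29$ and $241.4$. The Cauchy matrix $1/(n+l)$ is invertible, so there are unique numbers $p_n$ for which
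\[
\Delta[\phi]=I[\phi]-\sum_{n=1}^4p_n\int_0^1dy\,y^{n-1}\phi(y)
\]
vanishes on $y,y^2,y^3,y^4$. They are $(-17.764,\ 180.457,\ -259.419,\ 106.220)$.

Let $H_k$ be $\tilde\sigma_k$ without the four fitted powers. Since $\sigma_k$ and $\tilde\sigma_k$ have the same four moments, the error is exactly
\[
I[\sigma_k]-I[\tilde\sigma_k]=\Delta[\sigma_k-H_k].
\]
Each omitted structure thus contributes its coefficient times its value of $\Delta$. The leading ones are
\[
\begin{array}{c|ccccccc}
\phi&yL&y^2L&y^2L^2&y^2L^3&y^3L&y^3L^2&y^3L^3\\\hline
10^3\Delta&32&-2.9&-9.7&-7.1&1.0&1.0&-5.4
\end{array}
\]
\[
\begin{array}{c|cccc}
\phi&y^5&(1-y)\ln(1-y)&\ln(1-y)&\delta(1-y)\\\hline
10^3\Delta&2.1&2.3&-39&537
\end{array}
\]

At two loops the omitted terms begin with $-8y^2L+\frac{16}9y^3L$. The table then predicts an error of $0.025$, which is the discrepancy found in Section 2.

At four loops the two strongest threshold singularities arise from re-expanding the pole mass in the one- and two-loop terms. They are
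\[
-\tfrac{512}{81}\,\delta(1-y)-\tfrac{128}9\ln(1-y),
\]
and they contribute $-2.8$. The range of $q_2$ changes the coefficient of $yL$ by $\pm163$ and contributes $\pm5.3$. For each of the other eight structures we allow a coefficient of 1000, about twice the largest known logarithmic coefficient in (\ref{s3}). In quadrature they give $\pm14$. We assign a total of $\pm24$, or 10\% of $I[\tilde\sigma_3]$.

At three loops, coefficients of 200 give $\pm2.1$ in the same way, and we assign 5\%. We use the same percentages for the $D_s$. These are estimates and not rigorous bounds, because the omitted coefficients are not all known. Their combined effect is about 1 MeV, so even tripling them would leave our results essentially unchanged.

\begin{thebibliography}{99}
\bibitem{FLAG} Y.~Aoki et al., FLAG Review 2024, arXiv:2411.04268; A.~Bazavov et al., Phys. Rev. D 98 (2018) 074512.
\bibitem{BES} M.~Ablikim, for BESIII, arXiv:2611.32309.
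\bibitem{BPS} J.~Bordes, J.~Pe\~narrocha and K.~Schilcher, \emph{$D$ and $D_S$ decay constants from QCD duality at three loops}, MZ-TH-05-12 (2005).
\bibitem{LMS} W.~Lucha, D.~Melikhov and S.~Simula, arXiv:1008.2951; arXiv:1108.0844.
\bibitem{Nar} S.~Narison, arXiv:1209.2023; arXiv:1511.05903.
\bibitem{GKPR} P.~Gelhausen, A.~Khodjamirian, A.~A.~Pivovarov and D.~Rosenthal, arXiv:1305.5432.
\bibitem{Kho} A.~Khodjamirian, arXiv:0812.3747.
\bibitem{CS} K.~G.~Chetyrkin and M.~Steinhauser, Eur. Phys. J. C 21 (2001) 319.
\bibitem{MM4} A.~Maier and P.~Marquard, arXiv:1506.00900.
\bibitem{Akh} N.~I.~Akhiezer, \emph{The Classical Moment Problem} (Oliver and Boyd, 1965).
\bibitem{ineq} M.~Benmerrouche, G.~Orlandini and T.~G.~Steele, Phys. Lett. B 356 (1995) 573; L.~Lellouch, E.~de Rafael and J.~Taron, Phys. Lett. B 414 (1997) 195.
\bibitem{JL} M.~Jamin and B.~O.~Lange, Phys. Rev. D 65 (2002) 056005.
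\bibitem{HS} J.~Hoff and M.~Steinhauser, Nucl. Phys. B 849 (2011) 610.
\bibitem{MR} K.~Melnikov and T.~van Ritbergen, Phys. Lett. B 482 (2000) 99.
\bibitem{MM3} A.~Maier and P.~Marquard, Nucl. Phys. B 859 (2012) 1.
\bibitem{Che} K.~G.~Chetyrkin, Phys. Lett. B 390 (1997) 309.
\bibitem{CK} K.~G.~Chetyrkin and A.~Khodjamirian, Eur. Phys. J. C 46 (2006) 721.
\bibitem{Pade} A.~H.~Hoang, V.~Mateu and S.~M.~Zebarjad, Nucl. Phys. B 813 (2009) 349; Y.~Kiyo, A.~Maier, P.~Maierh\"ofer and P.~Marquard, Nucl. Phys. B 823 (2009) 269.
\bibitem{PDG} S.~Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.
\bibitem{FLAG21} Y.~Aoki et al., FLAG Review 2021, arXiv:2111.09849.
\bibitem{McN} C.~McNeile et al., Phys. Rev. D 87 (2013) 034503.
\end{thebibliography}

\end{document}
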